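\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\HH{\mathcal H}
\def\CC{\mathcal C}

\begin{document}

\title{Pattern Theorem and Knotting for Compact Polymers in Slabs of $\Z^3$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a pattern theorem for Hamiltonian cycles of the $n\times n\times k$ grid, for every fixed $k\ge 2$. It follows that all but an exponentially small fraction of these cycles have order $n^2$ summands of any given knot type. This is the Frisch--Wasserman--Delbr\"uck conjecture for compact polymers in slabs of the simple cubic lattice.
\end{abstract}

\section{Introduction.}

Fix an integer $k\ge2$. For even $n$, let $\Lambda_n=\{1,\dots,n\}^2\times\{1,\dots,k\}$, with nearest-neighbour edges. We write $\HH_n$ for the set of Hamiltonian cycles of $\Lambda_n$, seen as sets of edges, and $P_n$ for the uniform law on $\HH_n$. This is the standard lattice model of a compact ring polymer, here confined between two plates. The third coordinate of a site is its \emph{layer}, and an edge is \emph{horizontal} if it lies in a layer.

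Our question is whether a typical element of $\HH_n$ is knotted. Frisch and Wasserman \cite{FW} and Delbr\"uck \cite{De} conjectured that long ring polymers are knotted with probability close to one. For self-avoiding polygons in $\Z^3$, this was proved by Sumners and Whittington \cite{SW} and by Pippenger \cite{Pi}, using Kesten's pattern theorem \cite{Ke}.

The usual proofs of pattern theorems \cite{Ke,Mad} erase the polymer in a box and redraw it, leaving some sites empty. A compact polymer does not allow this. Moreover, there are boundary conditions on arbitrarily large boxes which admit a single filling, made of parallel staircases. Knotting of Hamiltonian cycles has been studied numerically by Mansfield \cite{Man} and by Lua, Borovinskiy and Grosberg \cite{LBG}. The closest rigorous result that we know of is due to Beaton, Eng and Soteros \cite{BES}. They obtain a pattern theorem, and knotting, for Hamiltonian polygons in a tube of fixed cross-section, where a finite transfer matrix is available.

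Here we allow two unbounded directions. A \emph{pattern} is a Hamiltonian cycle $\pi$ of $\Lambda_r$, for some even $r\ge4$, together with a horizontal edge $e_0\in\pi$ at a corner of $\Lambda_r$. Every Hamiltonian cycle has such an edge. For $\gamma\in\HH_n$, let $N_\pi(\gamma)$ be the number of horizontal translates of the path $\pi\setminus\{e_0\}$ contained in $\gamma$.

\begin{theorem}\label{th-pattern}
For every $k\ge2$ and every pattern $\pi$, there is $c>0$ such that for all large even $n$,
\[
P_n\big(N_\pi\le cn^2\big)\le e^{-cn^2}.
\]
\end{theorem}

\begin{theorem}\label{th-knot}
For every $k\ge2$ and every knot type $K$, there is $c>0$ such that for all large even $n$, with $P_n$-probability at least $1-e^{-cn^2}$, the cycle is a connected sum with at least $cn^2$ summands equal to $K$.
\end{theorem}

\begin{remark}
In particular the unknot, and any other fixed knot type, has probability at most $e^{-cn^2}$. The speed $n^2$ is optimal, since $|\HH_n|\le 15^{kn^2}$.
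\end{remark}

Both theorems rest on a deterministic statement, which needs some notation. We write $(a,b]$ for $\{a+1,\dots,b\}$. A \emph{box} is a set $(2a,2b]\times(2c,2d]\times(0,k]$, and we often omit the last factor. A \emph{wall} is the set of edges leaving a box through one of its four lateral faces. A wall of length $\ell$ has $k\ell$ edges.

For $u=(x,y,z)$ set $\chi(u)=(-1)^{x+y+z}$. The site $u$ is \emph{black} if $\chi(u)=1$, and \emph{white} otherwise. Each edge of a configuration carries a unit of flow from its black end to its white end. The \emph{flux} through a wall normal to $e_i$ is the net flow in direction $e_i$. It is at most $k\ell/2$ in absolute value.

A square box is \emph{$(\eta,\Delta)$-regular} for $\gamma$ if there are $f_1,f_2\in[-1+\eta,1-\eta]$ with the following property. Whenever a wall of length $\ell$, normal to $e_i$, is contained in one of the four walls of the box, its flux is within $\Delta$ of $f_ik\ell/2$.

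\begin{proposition}\label{prop-surgery}
For every $\eta>0$ and every pattern $\pi$, there is a constant $A$ such that the following holds. Let $\Delta\ge1$, and let $B\subset\Lambda_n$ be a box of side $w\ge A\Delta$ which is $(\eta,\Delta)$-regular for $\gamma\in\HH_n$. Then some $\gamma'\in\HH_n$ contains a translate of $\pi\setminus\{e_0\}$ inside $B$, and agrees with $\gamma$ on all edges having an end outside $B$.
\end{proposition}

Section~\ref{sec-flux} shows that regular boxes are abundant. For dimers, refilling a region whose boundary flux is not extremal is the content of the patching theorems of Cohn, Kenyon and Propp \cite{CKP} in the plane, and of Chandgotia, Sheffield and Wolfram \cite{CSW} in $\Z^3$. The latter also rely on the marriage theorem. Our additional difficulty is that the result must be a single cycle, whatever the strands do outside the box. We use two tools.
\begin{itemize}
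\item Behind a flat wall, a layer of bounded depth can be filled so that all strands can be merged by switching unit squares (Section~\ref{sec-links}). Merging cycles in this way is classical, see for instance \cite{UL}.
\item Near a corner there is no room for such a layer. There we extend the strands one row or one diagonal at a time, without ever closing a cycle (Section~\ref{sec-forest}).
\end{itemize}
These are combined in Section~\ref{sec-surgery}. The two theorems are proved in Sections~\ref{sec-count} and~\ref{sec-knot}, and two technical proofs are left to the Appendix.

Two problems remain open.
\begin{itemize}
\item Our constants depend on $k$, and we do not obtain the theorems for the cube $k=n$. This would require a treatment of corners where three walls meet.
\item We do not know whether the number of cycles in $\HH_n$ of knot type $K$ has an exponential growth rate independent of $K$.
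\end{itemize}

\section{Preliminaries on Flux.}\label{sec-flux}

If all sites of a finite set $U$ have degree 2, then
\begin{equation}\label{conserv}
\text{the net flow out of $U$ equals }\ 2\sum_{u\in U}\chi(u).
\end{equation}
In particular, let such a $U$ be a cuboid of thickness $k$ with horizontal sides $\ell$ and $d$, where $\ell$ is even. Then
\begin{equation}\label{shift}
\text{the fluxes through its two faces of length $\ell$ differ by at most }2kd.
\end{equation}
For even $w$, the \emph{$w$-cells} are the boxes $\Lambda_w+(aw,bw,0)$, with $a,b\in\Z$, contained in $\Lambda_n$. The mean flux of $\gamma$ in a cell $Q$ is the vector $f(Q)\in[-1,1]^2$ given by
\[
f_i(Q)=\frac2{|Q|}\sum_{u\in Q}\chi(u)\,\mathbf 1\big\{\{u,u+e_i\}\in\gamma\big\}.
\]
Extremal flux costs entropy. This gives the next lemma, proved in the Appendix.

\begin{lemma}\label{lem-entropy}
Let $\theta=10^{-3}$. There are $\eta>0$ and an even $w_0$ with the following property. For every even $w\ge w_0$ and all large even $n$, with probability at least $1-e^{-\theta n^2}$, at least $\theta(n/w)^2$ of the $w$-cells satisfy $\|f(Q)\|_\infty\le1-\eta$.
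\end{lemma}

\begin{lemma}\label{lem-regular}
Let $\eta$ be as above and $A\ge1$. There are even integers $w_1,\dots,w_J\ge A$ and $c_1>0$ with the following property. For large even $n$, with probability at least $1-Je^{-\theta n^2}$, there is $j$ such that at least $c_1n^2$ of the $w_j$-cells are $(\eta,w_j/A)$-regular.
\end{lemma}

\begin{proof}
Take integers $M\ge5kA$ and $J\ge 8M^4/\theta$, and set $w_j=w_0M^j$. We work on the event that the conclusion of Lemma~\ref{lem-entropy} holds for $w_1,\dots,w_J$, and we ignore the $O(n)$ sites outside the $w_J$-cells.

Choose a site uniformly, and let $X_j$ be the mean flux of its $w_j$-cell. Then $X_J,\dots,X_0$ is a martingale with $|X_0|^2\le2$. Hence $E|X_{j-1}-X_j|^2\le2/J$ for some $j\ge1$. Write $s=w_{j-1}$. By Markov's inequality, all but a fraction $2M^4/J\le\theta/4$ of the $w_j$-cells $Q$ satisfy $|f(Q')-f(Q)|\le1/M$ for each of the $M^2$ $s$-cells $Q'\subset Q$. For large $n$, at least $\frac\theta2(n/w_j)^2$ cells satisfy both this and $\|f(Q)\|_\infty\le1-\eta$.

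Let $Q$ be such a cell, and consider a wall of length $\ell$ normal to $e_i$ on its boundary. Shorten the wall by less than $2s$, so that it borders whole $s$-cells. This changes its flux, and also $f_i(Q)k\ell/2$, by at most $ks$. By \eqref{shift}, the flux is now within $2ks$ of its average over $s$ parallel translates. This average is $\frac{ks}2\sum_{Q'}f_i(Q')$, the sum being over the bordering $s$-cells. Replacing each $f_i(Q')$ by $f_i(Q)$ costs at most $ks/2$. The total error is below $5ks\le w_j/A$.
\end{proof}

\section{On Linked Fillings.}\label{sec-links}

\subsection{Definitions.}

A \emph{link} of an edge set is a pair of its edges which are opposite sides of a unit square. To \emph{switch} the link is to replace them by the other two sides. An edge set is \emph{linked} if it comes with a family of pairwise disjoint links which connects all its components.

\begin{lemma}\label{lem-merge}
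A linked edge set in which all sites of $\Lambda_n$ have degree 2 becomes a Hamiltonian cycle after switching some of its links.
\end{lemma}

\begin{proof}
If there are several cycles, some link joins two of them. Switching it merges these two cycles and preserves the other links.
\end{proof}

Suppose that some edges in the walls of a box are prescribed. We call them \emph{inputs}. A \emph{filling} is a set of edges inside the box which, together with the inputs, gives degree 2 to each of its sites.

A \emph{block} is a set $(2a,2a+2]\times(2c,2c+2]\times\{z\}$, and a \emph{domino} is one of the four sides of a block. The lateral faces of a box are tiled by dominoes. The flux through the two wall edges at a domino is its \emph{charge}. A charge $\pm1$ corresponds to one input, at a site determined by the sign. A charge 0 corresponds to no input or to two inputs.

In Sections~\ref{sec-conn} and~\ref{sec-move}, boxes have $2m\ge4$ rows, their \emph{length} is measured along $e_1$, and their inputs lie in the left and right walls. The charges on such a wall form an array $q(j,z)$, with $j\le m$ and $z\le k$. A filling is \emph{good} if it is linked and contains the following edges, none of them used by its links:
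\begin{itemize}
\item[(a)] each domino of the left or right face which has no input;
\item[(b)] at least one domino in each of the other two lateral faces.
\end{itemize}

\subsection{Connecting Strands.}\label{sec-conn}

A \emph{ladder} is a $2\times T$ rectangle of sites, with $T$ even and with rails parallel to $e_1$. It may lie in a layer or in a vertical plane. We fill ladders in two ways. If each end has one input, on the same rail, we use the zigzag through all $T$ rungs. If each end has zero or two inputs, we use both rails, and the end rung at each end without inputs.

\begin{lemma}\label{lem-conn}
A box of length at least 30, whose left and right inputs have the same charges, has a good filling.
\end{lemma}

\begin{proof}
Cut the box into three boxes of length at least 10. On both inner walls, put inputs with the given charges, using two inputs at each domino of charge 0. In the outer boxes, use the horizontal ladders issued from the dominoes. In the middle box do the same in the layers $z\ge3$, and cover layers 1 and 2 by one vertical ladder per row.

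Divide each ladder into \emph{windows} of two consecutive rungs. Every window contains a rail edge. Two ladders lying face to face can therefore be linked in any window: by rungs if both are zigzags, and by rail edges otherwise, since one of them has both rails.

The ladders lying face to face form stacks. There are $m$ stacks of $k$ ladders in each outer box, and one stack of $2m$ vertical ladders in the middle box. In each stack, link ladders number $i$ and $i+1$ in the second window if $i$ is odd, and in the third if $i$ is even. When a ladder has both rails, link them in the fourth window.

Each stack is now connected. Each outer stack has a strand in layer 1 which enters the vertical stack, and the strands of the other middle ladders enter the outer boxes. The filling is thus linked. Property (a) holds by construction. The first windows of the two extreme vertical ladders give (b).
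\end{proof}

\subsection{Moving Charges.}\label{sec-move}

We say that a pair of arrays $(q,q')$ is a \emph{step} if every box of length at least 62, with any left inputs of charges $q$ and any right inputs of charges $q'$, has a good filling. By Lemma~\ref{lem-conn}, $(q,q)$ is a step. The partial sums of $q$ are $S(j)=\sum_{i\le j}\sum_zq(i,z)$.

\begin{lemma}\label{lem-move}
Assume that the partial sums of $q$ and $q'$ satisfy $S(m)=S'(m)$ and $|S-S'|\le h$. Then $q$ and $q'$ are joined by at most $8k^2+kh$ steps.
\end{lemma}

\begin{proof}
We first fill a single block which has as many inputs at black sites as at white sites. With no input, use its 4-cycle. With two inputs, use the 4-cycle minus the edge joining the two input sites. With four inputs, one through each side, there are two cases. If each site has one input, use two opposite edges. Otherwise one site has two inputs, the opposite site has none, and we join the latter to its two neighbours.

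Consider two kinds of changes of an array.
\begin{enumerate}
\item For some indices $j$, all of the same parity, move one unit of charge between two adjacent layers.
\item In one layer $z$, replace the partial sums $S_z(j)=\sum_{i\le j}q(i,z)$ by $S'_z(j)$, where $|S_z-S'_z|\le1$ and $S_z(m)=S'_z(m)$.
\end{enumerate}
We claim that both are steps. Place a box of length 2 between two boxes filled by Lemma~\ref{lem-conn}, with no input at its dominoes of charge 0. For the first kind, add one vertical edge carrying the displaced unit at each selected $j$. The two blocks involved then have two inputs each. For the second kind, add one edge carrying the flow $S_z(j)-S_z'(j)$ from block $j$ to block $j+1$, whenever this flow is not zero. In both cases the flow is conserved at every block, so the rule above fills all blocks.

The added edges form a forest on the blocks. Hence the only cycles in the short box are the 4-cycles of blocks without inputs. By (a), each of them can be linked to both neighbouring boxes. All other components continue into these boxes. Finally, some block has no added edge, because $k,m\ge2$. It connects the two neighbouring boxes, by a strand or by its two links. This proves the claim.

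Two vectors of $\{-1,0,1\}^k$ with the same sum are joined by at most $2k^2$ unit moves between adjacent coordinates. Indeed, among the partial sums which are too low one can always raise a lowest one, and symmetrically for those which are too high. So $4k^2$ steps of the first kind lead from $q$ to the array with
\[
S_z(j)=\lfloor (S(j)+z-1)/k\rfloor .
\]
These functions are 1-Lipschitz and add up to $S$. Do the same for $q'$, so that $|S_z-S'_z|\le h$. In each layer, the medians of $S_z-t$, $S'_z$ and $S_z+t$, for $t=0,1,2,\dots$, lead from $S_z$ to $S'_z$ by at most $h$ steps of the second kind.
\end{proof}

Steps can be realized in consecutive boxes. If we put at least one input in each common wall, the union of the fillings is good.

\subsection{Bundles.}\label{sec-bundle}

A \emph{bundle} is a box in which all dominoes of the two faces normal to $e_2$ have charge $+1$, or all have charge $-1$. Its left inputs are arbitrary, and its right inputs are in the same rows and layers as the left ones.

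For charge $+1$, we use all edges $\{u,u+e_2\}$ with $u$ black, and for charge $-1$ those with $u$ white. On each line parallel to $e_1$ we use every second edge, in the phase imposed by the inputs. Each site then has one edge in each of the two directions, so this is a filling. Along a strand, the edges parallel to $e_2$ are all entered from sites of the same colour, and so are all traversed in the same direction. Hence \emph{a bundle contains no cycle}.

\section{Growing a Forest.}\label{sec-forest}

In what follows, a \emph{forest} is an edge set with no cycle and with all degrees at most 2. To \emph{complete} a set $U$ is to add edges so that all sites of $U$ have degree 2 and the result is still a forest.

\subsection{Rows and the Marriage Theorem.}

\begin{lemma}\label{lem-row}
Let $R=(0,\ell]\times\{y\}\times(0,k]$, and call its sites with $1<x<\ell$ interior. Consider a forest with no edge inside $R$, in which the interior sites have degree at most 1 and the sites of $R+e_2$ have degree 0. Assume that for some interval $I\subset(1,\ell-1]$ of even length,
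\begin{equation}\label{row-hyp}
\Big|\sum_{u\in R:\ x\in I}\chi(u)\deg(u)\Big|\le \frac{k|I|}2-10k^3 .
\end{equation}
Then $R$ can be completed by edges inside $R$ and edges from $R$ to $R+e_2$.
\end{lemma}

\begin{proof}
A \emph{hole} is a site of $R$ of degree 0. A hole $u$ is \emph{terminal} if $u+e_1$ is not a hole. We show that a set $X$ of black terminal holes has at least $|X|$ interior neighbours in $R$.

Suppose first that each layer has a black interior site outside $X$. Moving each element of $X$ by one unit towards that site is an injection into the interior sites.

Suppose next that $X$ contains all black interior sites of some layer. Let $N=k|I|/2$, and let $\mu$ be the number of elements of $X$ with $x\in I$. Among the sites with $x\in I$, at most $N-\mu$ black ones and at least $\mu-k$ white ones have degree 1. By \eqref{row-hyp},
\[
N-\mu\ge(10k^3-k)/2\ge4k^3+k .
\]
So $X$ misses at least $4k^2+1$ black interior sites in another layer. If $s_z$ counts the interior elements of $X$ in layer $z$, there are therefore adjacent layers with $s_z-s_{z'}\ge4k$. Now $X$ has at least $s_j-1$ interior neighbours in every layer $j$, and at least $s_z$ in layer $z'$. The total is at least $\sum_j s_j+3k\ge|X|$.

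By Hall's marriage theorem, the black terminal holes can be matched to interior sites. The same holds for the white ones. By the Mendelsohn--Dulmage theorem \cite{LP}, the union of these two matchings contains a matching which covers all terminal holes. Add this matching, and join each uncovered hole $u$ to the hole $u+e_1$.

Every hole now has degree 1 or 2. Each component of the added edges is a path containing one matching edge, and at most one site which was not a hole. So no cycle is created. Finally, join each site $u\in R$ of degree 1 to $u+e_2$.
\end{proof}

\subsection{Diagonals.}

Near a corner of a box we use coordinates $x,y\ge1$ measured from that corner. In each layer, the \emph{diagonal} $L_t=\{x+y=t+1\}$ has $t$ sites. If $d$ is the sum of their degrees, the \emph{margin} of $L_t$ in this layer is $\min(d,2t-d)$.

\begin{lemma}\label{lem-diag}
Consider a forest and a layer in which no edge joins $L_t$ to $L_{t+1}$. Assume that the two end sites of $L_{t+1}$ have degree at most 1, that its other sites have degree 0, and that some site of $L_t$ has positive degree. Then $L_t$ can be completed by edges to $L_{t+1}$. If $d$ is the degree sum of $L_t$ before this operation, and $d'$ that of $L_{t+1}$ after it, then
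\begin{equation}\label{margin}
d'\ge 2t-d\qquad\text{and}\qquad 2(t+1)-d'\ge d .
\end{equation}
In particular, the margin does not decrease.
\end{lemma}

\begin{proof}
The edges between the two diagonals form a zigzag path. Fix $u\in L_t$ of positive degree. Join each site of $L_t$ of degree 0 to both its neighbours in $L_{t+1}$. Join each site of degree 1, other than $u$, to its neighbour on the side of $u$. Each component of the added edges contains at most one site which had positive degree, so we still have a forest.

If $u$ has degree 1, its two neighbours in $L_{t+1}$ have degree at most 1, and at most one of them is the other end of the path ending at $u$. Join $u$ to a neighbour which is not that end.

We have added $2t-d$ edges, so $2t-d\le d'\le 2t-d+2$.
\end{proof}

Thus, once the margin is positive, we can complete as many diagonals as we like. The next lemma, proved in the Appendix, provides positive margins in all layers at once.

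\begin{lemma}\label{lem-corner}
There is $C_0=C_0(k,\eta)$ such that for every integer $D\ge\Delta$ there is an integer $\rho\in(D,C_0D]$ with the following property. Let $B$ be $(\eta,\Delta)$-regular for $\gamma$, with side $w\ge4C_0D$. Let $O$ be obtained from $B$ by removing $L_1,\dots,L_{\rho-1}$ at the four corners, in all layers. Then there is a forest $F$, equal to $\gamma$ on all edges having an end outside $B$, such that
\begin{itemize}
\item all sites of $\Lambda_n\setminus O$ have degree 2, and no edge of $F$ lies inside $O$;
\item at each corner and in each layer, $L_\rho$ has margin at least $4D$.
\end{itemize}
\end{lemma}

\section{Surgery in a Regular Box.}\label{sec-surgery}

We prove Proposition~\ref{prop-surgery}. After a rotation about the vertical axis, $e_0$ is a domino in the face $y=1$ of $\Lambda_r$. We choose coordinates so that $B=(0,w]^2$.

Let $g=\max(62,r)$. Define successively $p,b,D,a$ by the following relations, where $p,b,a$ are the smallest even solutions:
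\begin{gather*}
\eta p\ge2g+2,\qquad \eta kb\ge\Delta+2kp,\\
D=62(8k^2+2k^2b)+r+30,\qquad \eta ka/2\ge\Delta+2kD+10k^3 .
\end{gather*}
Take $\rho$, $O$ and $F$ from Lemma~\ref{lem-corner}. Let $x_0$ be the smallest even integer which is at least $\rho+a+2$, and let $x_1=x_0+b$. The number $p$ does not depend on $\Delta$, and all the others are at most $C\Delta$, with $C=C(k,\eta,r)$. We take $A$ large in terms of $C$, $p$, $k$ and $\eta$.

We reserve two \emph{lanes} and a \emph{core}:
\begin{gather*}
T^-=(x_0,w-x_0]\times(0,D],\qquad T^+=(x_0,w-x_0]\times(w-D,w],\\
\CC=(x_1,w-x_1]\times(D,w-D].
\end{gather*}
These three boxes are filled as in Section~\ref{sec-links}. The rest of $O$ is completed by enlarging $F$.

\medskip\noindent{\bf Step 1. The lanes.}
Cut $(x_1,w-x_1]$ into periods of even lengths between $p$ and $2p$. In each period choose a central \emph{charged interval}, possibly empty, with even endpoints. We do this so that, at the end of each period, the total charged length is the largest even integer not exceeding $|f_2|$ times the total length. By the choice of $p$, we can leave two \emph{gaps} of length at least $g$ in each period.

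We prescribe charges on the inner wall of each lane. They equal the sign of $f_2$ over the charged intervals, and 0 over the gaps. The flux over an initial segment of $(x_1,w-x_1]$ of even length $\ell$ is then within $2kp$ of $f_2k\ell/2$. So the flux prescribed so far differs from the flux through the outer wall of the lane by at most
\[
|f_2|kb+\Delta+2kp\le kb .
\]
We can therefore choose the charges over the two remaining intervals of length $b$ so that the two totals agree. The partial sums of the inner and outer arrays then differ by at most $kb+\Delta+2kp\le2kb$. On the inner wall, dominoes of charge 0 get no input.

By Lemmas~\ref{lem-conn} and~\ref{lem-move}, applied in direction $e_2$, the lane $T^-$ has a good filling. We cut $T^+$, from top to bottom, into three boxes of depths $D-r-30$, $r$ and $30$. The two new walls get the same inputs as the inner wall. The first and third boxes have good fillings. In the second box we place a translate of $\pi$ over a gap, aligned with the blocks, and we fill the rest by horizontal ladders parallel to $e_2$.

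By (a), each closed ladder can be linked to the first and third boxes. The other ladders carry strands between these boxes. We link $\pi$ to the third box through $e_0$. So the filling of $T^+$ is linked, and $e_0$ is the only edge of $\pi$ used by a link.

We add to $F$ the inputs of the two inner walls, but not the fillings of the lanes. The added edges are isolated, so $F$ is still a forest.

\medskip\noindent{\bf Step 2. The rows beside the lanes.}
At the lower left corner, complete the rows
\[
\{\rho+1-y\le x\le x_0\}\times\{y\}\times(0,k],\qquad y=1,\dots,D,
\]
in this order, by Lemma~\ref{lem-row} with $I=(x_0-a-2,x_0-2]$. Each row starts on $L_\rho$. Its other sites have edges only towards the previous row, and its neighbours in the next row have degree 0. By regularity and \eqref{shift}, the left side of \eqref{row-hyp} is at most $(1-\eta)ka/2+\Delta+2kD$. So \eqref{row-hyp} holds by the choice of $a$. No edge is added between these rows and the lane. Do the same at the other three corners.

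\medskip\noindent{\bf Step 3. The diagonals.}
The unfilled region is now the box $(0,w]\times(D,w-D]$ with its corners cut off. Each first diagonal has lost $D$ sites, and the degrees of its other sites are unchanged. Its margin is thus at least $2D>0$ in every layer. At each corner of this smaller box, use Lemma~\ref{lem-diag} to complete all diagonals up to the one with $x_1$ sites.

\medskip\noindent{\bf Step 4. The columns beside the core.}
Complete the unfilled parts of the columns $x=1,\dots,x_1$, in this order, by Lemma~\ref{lem-row} in direction $e_1$. Both ends of each column lie on the diagonals reached in Step 3, and the next column is longer by one site at each end. So the conditions on degrees hold. Take for $I$ a central interval with even endpoints and length at least $w/4$. The left side of \eqref{row-hyp} is at most $(1-\eta)k|I|/2+\Delta+2kx_1$, which is small enough when $A$ is large. Do the same on the right. Now $F$ is a forest, and only the core is unfilled.

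\medskip\noindent{\bf Step 5. The core.}
By regularity and \eqref{shift}, the partial sums of the charges on the left and right walls of $\CC$ differ by at most $2\Delta+4kx_1$. Their totals are equal. This follows from \eqref{conserv} applied to $\Lambda_n\setminus\CC$, since the other two walls of $\CC$ have equal fluxes.

By Lemma~\ref{lem-move}, the left and right arrays are joined by at most $8k^2+k(2\Delta+4kx_1)$ steps. There are at least $(w-2x_1)/p$ gaps, and for large $A$ this exceeds the number of steps. In the part of $\CC$ over each gap, realize one step, possibly a trivial one, by a good filling. Over each charged interval use a bundle, which transmits its left inputs unchanged.

By (b), each gap box has an unused domino facing each lane. By (a), the opposite domino belongs to the filling of that lane and is unused. We add these links. The lanes and all gap boxes are now connected by links.

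\medskip\noindent{\bf Conclusion.}
All sites of $\Lambda_n$ have degree 2. Since $F$ is a forest, every cycle meets a lane or the core. A strand in a bundle does not close up there, and it leaves into a lane or a gap box. So every cycle meets a lane or a gap box, and the whole configuration is linked. Lemma~\ref{lem-merge} gives a Hamiltonian cycle $\gamma'$. All switches take place inside $B$, and none removes an edge of the translate of $\pi\setminus\{e_0\}$. \qed

\section{Proof of Theorem~\ref{th-pattern}.}\label{sec-count}

We conclude with the counting argument of Kesten \cite{Ke}. Take $\eta$ from Lemma~\ref{lem-entropy}, then $A$ from Proposition~\ref{prop-surgery}, and then $w_1,\dots,w_J$ and $c_1$ from Lemma~\ref{lem-regular}. Let $G=\lfloor c_1n^2/2\rfloor$ and $m=\lfloor\delta G\rfloor$, with $\delta\in(0,1)$ to be chosen. Let $\mathcal B_j$ be the set of cycles which satisfy $N_\pi\le m$ and have at least $2G$ cells of side $w_j$ which are $(\eta,w_j/A)$-regular.

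Call a cell \emph{marked} if it contains an occurrence of the pattern. A cycle in $\mathcal B_j$ has at least $G$ unmarked regular cells. Choose $m$ of them, and apply Proposition~\ref{prop-surgery} to each in turn. This is possible because regularity depends only on the edges in the walls of a cell, which never change. Different choices give different cycles, each with at most $2m$ marked cells.

To recover the original cycle from the new one, it suffices to know which marked cells were modified, and their former content. This leaves at most $2^{2m}\Gamma^m$ possibilities, where $\Gamma=2^{3kw_J^2}$. Hence
\[
|\mathcal B_j|\binom Gm\le(4\Gamma)^m|\HH_n|,\qquad\text{so that}\qquad P_n(\mathcal B_j)\le(4\Gamma\delta)^m .
\]
With $\delta=1/(8\Gamma)$, we obtain $P_n(N_\pi\le m)\le Je^{-\theta n^2}+J2^{-m}$. \qed

\section{Application to Knots.}\label{sec-knot}

\begin{lemma}\label{lem-knot}
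Every knot type $K$ is the type of a Hamiltonian cycle of some $\Lambda_r$.
\end{lemma}

\begin{proof}
The knot $K$ has a rectangular diagram, in which no two segments are collinear and the segments parallel to $e_2$ pass over those parallel to $e_1$ \cite{Cr}. Draw it on the grid of blocks of a large $\Lambda_r$, with the first family in layer 2 and the second in layer 1. Dilate it so that parallel segments are at least three blocks from each other and from the boundary.

Send a unit flow along this closed path of blocks. Each of these blocks has two inputs, and we fill it as in the proof of Lemma~\ref{lem-move}. This gives a lattice polygon of type $K$. Fill every other block by its 4-cycle.

In each layer these free blocks form a connected set. Link them along a spanning tree, using facing dominoes. Add one link between each pair of consecutive layers, using distinct dominoes in a lateral face of $\Lambda_r$. Add one link between a free block and a straight portion of the polygon.

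The unit squares spanned by the free blocks and by the links are glued along a tree. They form an embedded disc, which meets the polygon in one edge. Switching all links replaces this edge by the rest of the boundary of the disc. This is an isotopy, and the result is Hamiltonian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-knot}]
Apply Theorem~\ref{th-pattern} to a pattern given by Lemma~\ref{lem-knot}. At least $N_\pi/(2r)^2$ occurrences lie in pairwise disjoint translates of $\Lambda_r$. A small neighbourhood of the convex hull of such a translate is a ball which meets $\gamma$ in a single arc, of knot type $K$. These balls are disjoint, and each gives a summand $K$.
\end{proof}

\section{Appendix.}

\subsection{Proof of Lemma~\ref{lem-entropy}.}

We use two published facts.
\begin{itemize}
\item[(i)] The $14\times14$ grid has more than $5\cdot10^{25}$ Hamiltonian cycles \cite{Ja}.
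\item[(ii)] The number of matchings of the $m\times m$ grid which miss at most $\delta m^2$ sites is at most $\exp((\lambda+o(1))m^2)$ as $m\to\infty$ and $\delta\to0$. Here $\lambda=0.2915\ldots$ is the dimer constant. The value of $\lambda$ is computed in \cite{Ka}. For the limit of vanishing monomer density, see \cite{Ha,FP}.
\end{itemize}

\noindent\emph{Lower bound on $|\HH_n|$.} Tile all layers by the same grid of rectangles. They are $14\times14$, except in the last row and column, where their sides are even and between 14 and 26. Choose a Hamiltonian cycle in each rectangle. It contains the eight edges at the corners of the rectangle. Using these edges, fix disjoint links along a spanning tree of the rectangles. Switching them is an injective map into $\HH_n$. Since $\log(5\cdot10^{25})/196>0.301$, we get $|\HH_n|\ge e^{0.3kn^2}$ for large $n$.

\medskip\noindent\emph{Cells with nearly extremal flux.} Let $Q$ be a $w$-cell with $f_1(Q)>1-\eta$; the other three cases are symmetric. For all but $\eta|Q|/2$ sites $u\in Q$, the edge $\{u,u+e_1\}$ is present exactly when $u$ is black. Call a site \emph{exceptional} if it is an end of an edge violating this rule, or lies in a lateral face of $Q$. There are at most $\delta|Q|$ such sites, with $\delta=\eta+4/w$. These sites and all their edges can be specified in $e^{o(1)|Q|}$ ways as $\delta\to0$.

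Every other site has exactly one edge orthogonal to $e_1$. So the edges not yet determined form a matching of the $w$ cross-sections, missing at most $3\delta|Q|$ sites. Lay these $w\times k$ cross-sections side by side, and combine $k$ such rectangles into a square. By (ii), if $\eta$ is small and $w_0$ is large, the edges meeting a cell with $\|f(Q)\|_\infty>1-\eta$ can be chosen in at most $e^{0.295|Q|}$ ways.

\medskip\noindent\emph{Conclusion.} At any site there are at most 15 choices for the two edges. So the number of cycles violating the conclusion of the lemma is at most
\[
2^{(n/w)^2}\,e^{0.295kn^2}\,15^{\theta kn^2+2kwn}\le e^{0.299kn^2},
\]
for $w_0$ and $n$ large. Dividing by $|\HH_n|$ gives the result. \qed

\subsection{Proof of Lemma~\ref{lem-corner}.}

Set $M_i=8^{k-i}D$. Let $t$ be the smallest even integer with $t\ge10M_0$ and $\eta kt>kM_0+2\Delta$, and let $\rho=t+k+2$. We describe the construction at one corner.

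\medskip\noindent\emph{The base layers.} Let $v_z\le2t$ be the number of edges of $\gamma$ between $L_t$ and $L_{t+1}$ in layer $z$. Apply \eqref{conserv} to the union of $L_1,\dots,L_t$ over all layers, noting that $\sum_{s\le t}(-1)^{t-s}s=t/2$. By regularity,
\begin{equation}\label{diag-flux}
\Big|\sum_z(-1)^z(v_z-t)\Big|\le(1-\eta)kt+2\Delta<k(t-M_0).
\end{equation}

\emph{Case 1:} $M_0\le v_z\le2t-M_0$ for some $z$. We take this layer as the only base layer, and set $t_0=t$.

\emph{Case 2:} each $v_z$ is either below $M_0$ or above $2t-M_0$. By \eqref{diag-flux}, these two types do not alternate. We take two adjacent layers of the same type as base layers. Set $t_0=t$ if their $v_z$ are large, and $t_0=t+1$ if they are small. In each base layer, at most $M_0+1$ edges of $\gamma$ then reach $L_{t_0}$ from the line $x+y=t_0$.

The \emph{index} of a layer is its distance to the set of base layers. Let $O'$ be obtained from $B$ by removing the diagonals before $L_{t_0+i}$ in each layer of index $i$, and similarly at the other corners. We start from the forest formed by the edges of $\gamma$ with an end outside $O'$. Since adjacent indices differ by at most 1, a site of $O'$ beyond the first diagonal of its layer has no edge, except possibly one in a wall of $B$.

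To \emph{raise} a diagonal to level $M$ from an adjacent layer, we add vertical edges one at a time, as long as its degree sum is below $M$. Each such edge joins one of its sites of degree 0 to a site of degree at most 1. This never closes a cycle, and it lowers the margin in the adjacent layer by at most $M$.

In Case 1, the degree sum of $L_{t_0}$ in the base layer is $2t-v_z$, so the margin is at least $M_0$. In Case 2, in each base layer all but $M_0+1$ sites of $L_{t_0}$ have degree at most 1. As $t\ge10M_0$, we can raise each base layer to level $M_0$ from the other. The degree sums are then between $M_0$ and $t_0+3M_0+1$, so the margins are again at least $M_0$.

\medskip\noindent\emph{The other layers.} For $s=t_0,\dots,\rho-1$ we do the following. First, by increasing index $i\ge1$, in each layer with $s\in\{t_0+i,t_0+i+1\}$, we raise $L_s$ to level $M_i$ from the adjacent layer of index $i-1$. Then, by Lemma~\ref{lem-diag}, we complete $L_s$ in every layer with $t_0+i\le s$.

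We check by induction on $i$ that this is possible, and that a layer of index $i$ has margin at least $M_i/2$ at all times after its last raising.

A layer of index $i$ serves at most two layers of index $i+1$, twice each. So it loses at most $4M_{i+1}=M_i/2$ of its margin, and only after its own raisings. Otherwise its margin does not decrease. This settles $i=0$.

Let $i\ge1$. While we raise a layer of index $i$, the adjacent layer of index $i-1$ has margin at least $M_{i-1}/2=4M_i$. It thus has at least $2M_i$ sites of degree at most 1 on $L_s$. Fewer than $M_i$ of them face a site of positive degree, so the raising can continue.

After the first raising, the degree sum is at least $M_i$, so Lemma~\ref{lem-diag} applies. By \eqref{margin}, the degree sum $d$ of the next diagonal $L_s$ satisfies $2s-d\ge M_i$. After the second raising we also have $d\ge M_i$. The margin is then at least $M_i$, which completes the induction.

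All indices are at most $k-1$. Hence all raisings occur before $L_\rho$, and the final margins are at least $M_{k-1}/2=4D$. \qed

\end{document}
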